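\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{question}[introtheorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\dd}{\,\mathrm d}

\title[Differences of spectral projections]{Differences of spectral projections: the exceptional set and the inverse problem}
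\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ and $S$ be self-adjoint and let $D(\lambda)=E_{(-\infty,\lambda)}(T+S)-E_{(-\infty,\lambda)}(T)$. For semibounded $T$ and $S$ of rank one, Uebersohn showed that, outside a countable set of $\lambda$, the operator $D(\lambda)$ is unitarily equivalent to the direct sum of a Hankel operator and a finite zero block. We determine the exceptional set exactly, for every self-adjoint $T$. It has at most one point. Such a point does occur, and it is characterized by a lacunarity condition and a balance condition on the eigenvalues of $T$ and $T+S$.

We also describe all operators that arise as $D(\lambda)$ under perturbations of a given finite rank. In the rank one case, the nonzero part of $D(\lambda)$ always has simple spectrum.
\end{abstract}
\maketitle

\section{Introduction and main results}

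If a self-adjoint operator $T$ is perturbed by a self-adjoint trace class operator $S$, then $f(T+S)-f(T)$ is trace class for every smooth $f$ with compact support. A jump of $f$ on the essential spectrum can destroy even compactness. Kre\u{\i}n \cite{Krein} found a rank one perturbation for which
\[
D(\lambda):=E_{(-\infty,\lambda)}(T+S)-E_{(-\infty,\lambda)}(T)
\]
is a non-compact Hankel integral operator. Kostrykin and Makarov \cite{KM} showed that the spectrum of this operator is simple and absolutely continuous. Under smoothness assumptions, Pushnitski and Yafaev \cite{Push,PY} described the essential and the absolutely continuous spectrum of $D(\lambda)$ through the scattering matrix. Uebersohn \cite{U} asked how much of Kre\u{\i}n's example survives without any smoothness.

\begin{question}\label{Q}
Let $T$ be semibounded and $S$ of rank one. Must $D(\lambda)$ be unitarily equivalent to a Hankel operator?
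\end{question}

Throughout, $T$ and $S$ are self-adjoint operators on a complex separable Hilbert space $\fH$ of infinite dimension, $S$ is bounded, and $H:=T+S$. Hankel operators are understood to be bounded and self-adjoint. They may be realized on $\ell^2(\N_0)$ or, equivalently, on $L^2(0,\infty)$, see \cite{Peller}. We write $\simeq$ for unitary equivalence and $0_k$ for the zero operator on $\C^k$. If $S$ has rank one, we write $S=\alpha\langle\cdot,\varphi\rangle\varphi$ with $\alpha=\pm1$ and denote by $\fN$ the closed span of the vectors $E_\Omega(T)\varphi$. This subspace reduces $T$ and $H$, and $D(\lambda)$ vanishes on $\fN^\perp$.

A nontrivial finite dimensional $\fN^\perp$ can obstruct a positive answer \cite[Example 4.2]{U}. The main result of \cite{U}, Theorem 2 there, takes this into account. It states that, in the situation of Question \ref{Q}, there is $k\in\N_0$ such that
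\begin{equation}\label{rep}
D(\lambda)\simeq\Gamma_\lambda\oplus0_k\quad\text{with a Hankel operator }\Gamma_\lambda
\end{equation}
for all but countably many $\lambda\in\sess(T)$ and for all other real $\lambda$. The countable exceptional set is also present in the later thesis \cite{Uthesis}. The method of \cite{U} does not decide whether this set can be nonempty, or even dense in $\sess(T)$.

To describe the set we need one definition. Let $S$ have rank one and let $T-\lambda$ be compact. Denote by $\Lambda$ the set of all nonzero eigenvalues of the two operators $(T-\lambda)|_\fN$ and $(H-\lambda)|_\fN$, and put
\begin{align*}
\beta(r)&:=\#\{x\in\Lambda:x>r\}-\#\{x\in\Lambda:x<-r\},\\
n(r,R)&:=\#\{x\in\Lambda:r\le|x|\le R\}.
\end{align*}

\begin{definition}
The point $\lambda$ is \emph{critical} if $T-\lambda$ is compact, $\dim\fN^\perp<\infty$, and:
\begin{itemize}
\item[(L)] $\inf\{x/y:x,y\in\Lambda,\ x/y>1\}>1$;
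\item[(B)] there are $m\in\mathbb Z$ and $\varepsilon,C>0$ such that, for $0<r\le R\le1$,
\[
\Big|\int_r^R\big(\beta(u)-2m\big)\frac{\mathrm du}{u}\Big|\le\log\frac Rr-\varepsilon\,n(r,R)+C.
\]
\end{itemize}
\end{definition}

If $\lambda$ is critical, then $T-\lambda$ is trace class by (L). Hence there is at most one critical point, and there is none if $T$ is unbounded or $\sess(T)$ has more than one point. Our main result is the following.

\begin{introtheorem}\label{main}
Let $T$ be any self-adjoint operator and let $S$ have rank one.
\begin{enumerate}
\item For $\lambda\in\R$, the representation \eqref{rep} holds with some $k\in\N_0$ if and only if $\lambda$ is not critical.
\item If $T$ is semibounded, or if $\sess(T)$ has more than one point, then a single $k$ serves for all non-critical $\lambda$. If $\sess(T)=\{\lambda_0\}$, then a single $k$ serves for all $\lambda\ne\lambda_0$.
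\end{enumerate}
\end{introtheorem}

Critical points exist, and $D(\lambda)$ can even be invertible (Example \ref{ex1}). Thus the answer to Question \ref{Q} is negative even for cyclic $\varphi$. Part (2) omits only operators that are not semibounded and have purely discrete spectrum. For these, $k$ may have to depend on $\lambda$ (Example \ref{ex2}).

For cyclic $\varphi$ we can also decide when the zero block is needed. Suppose that $T-\lambda$ is trace class with infinitely many eigenvalues of each sign. Let $\Theta_\pm$ and $\Sigma_\pm$ be the sets of positive and negative eigenvalues of $T-\lambda$ and $H-\lambda$, respectively, and let $\mu_t:=\|E_{\{t\}}(T-\lambda)\varphi\|^2$. Call an infinite set $\Theta\subset\Theta_\pm$ \emph{admissible} if
\[
\sum_{t\in\Theta}\frac{c_t(\Theta)^2}{\mu_t}<\infty,\qquad\text{where}\quad c_t(\Theta):=\frac{\prod_{s\in\Sigma_\mp}(1-s/t)}{\prod_{t'\in\Theta\setminus\{t\}}(1-t'/t)}.
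\]
Let $\kappa_\pm$ be the supremum of $1+\#(\Theta_\pm\setminus\Theta)$ over all admissible $\Theta\subset\Theta_\pm$, with $\kappa_\pm=0$ if there are none.

\begin{introtheorem}\label{cyclic}
Let $T$ be semibounded, let $S$ have rank one, and let $\varphi$ be cyclic for $T$. Then $D(\lambda)$ fails to be unitarily equivalent to a Hankel operator if and only if $T-\lambda$ is trace class with infinitely many eigenvalues of each sign and, in addition, $\lambda$ is critical or $0<\kappa_++\kappa_-<\infty$.
\end{introtheorem}

Megretski\u{\i}, Peller, and Treil \cite{MPT} characterized Hankel operators up to unitary equivalence. The next theorem does the same for the operators $D(\lambda)$.

\begin{introtheorem}\label{inverse}
Let $N_+,N_-\in\N_0$. For a bounded self-adjoint operator $D$ on $\fH$ the following are equivalent.
\begin{enumerate}
\item $D\simeq D(\lambda)$ for some $\lambda$, some self-adjoint $T$, and some finite rank $S$ with at most $N_+$ positive and at most $N_-$ negative eigenvalues, counted with multiplicity.
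\item $\|D\|\le1$, the part of $D$ in $\Ker(D^2-I)^\perp$ is unitarily equivalent to its negative, $\dim\Ker(D\pm I)\le N_\pm$, and the part of $D$ in $(\Ker D)^\perp$ has spectral multiplicity at most $N_++N_-$.
\end{enumerate}
In \textup{(1)} one can always take $\lambda=0$ and $T$ of trace class.
\end{introtheorem}

Finally, in the corresponding result for compact perturbations \cite[Theorem 3]{U}, we drop semiboundedness and again reduce the countable exceptional set to at most one point.

\begin{introtheorem}\label{compact}
Let $S$ be compact, suppose that $T-\lambda$ is not compact, and let $a_1\ge a_2\ge\dots>0$ be a null sequence. Then $D(\lambda)\simeq\Gamma_\lambda+C_\lambda$, where $\Gamma_\lambda$ is a Hankel operator and $C_\lambda$ is a compact self-adjoint operator whose $j$th singular value is at most $a_j$ for every $j$.
\end{introtheorem}

Section \ref{tools} collects the tools. Sections \ref{mult}, \ref{kernel}, and \ref{invert} treat the spectral multiplicity, the kernel, and the invertibility of $D(\lambda)$. The theorems above are proved in Section \ref{proofs}, and Section \ref{examples} contains the examples. The reduction to these three issues by means of \cite{MPT} is Uebersohn's. Other borrowed ideas are credited where they are used.

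\section{The main tools}\label{tools}

In Sections \ref{tools}--\ref{invert} we replace $T$ by $T-\lambda$ and so assume $\lambda=0$. Put
\[
P:=E_{(-\infty,0)}(H),\qquad Q:=E_{(-\infty,0)}(T),\qquad D:=P-Q,
\]
and define $X:\Ran Q\to\Ker P$ by $Xx:=(I-P)x$. The following facts about two projections are standard \cite{Davis,Halmos}.

\begin{lemma}\label{two}
One has $\Ker X=\Ran P\cap\Ran Q$, $\Ker X^*=\Ker P\cap\Ker Q$, and
\begin{gather*}
\Ker D=\Ker X\oplus\Ker X^*,\\
\Ker(D+I)=\Ran Q\cap\Ker P,\qquad\Ker(D-I)=\Ran P\cap\Ker Q.
\end{gather*}
The part of $D$ orthogonal to these three eigenspaces is unitarily equivalent to $(-K)\oplus K$, where $K$ is the part of $|X|$ in $\Ran E_{(0,1)}(|X|)$. In particular, $D$ is Fredholm if and only if $X$ is.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1]{MPT}}]\label{MPT}
A bounded self-adjoint operator $\Gamma$ with spectral multiplicity function $\mathfrak m$ is unitarily equivalent to a Hankel operator if and only if
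\begin{itemize}
\item[(C1)] $\Ker\Gamma$ is trivial or infinite dimensional;
\item[(C2)] $\Gamma$ is not invertible;
\item[(C3)] $|\mathfrak m(t)-\mathfrak m(-t)|$ is at most $2$ almost everywhere for the absolutely continuous part of a scalar spectral measure of $\Gamma$, and at most $1$ almost everywhere for its singular part \textup(here $\infty-\infty=0$\textup).
\end{itemize}
\end{theorem}

Conditions (C1) and (C2) together imply $0\in\sess(\Gamma)$. Condition (C3) holds if $\Gamma=\Gamma_0\oplus\Gamma_1$, where $\Gamma_0\simeq-\Gamma_0$ and $\Gamma_1$ is diagonal with simple eigenvalues.

We also use the classical integral solution of the Sylvester equation.

\begin{lemma}\label{syl}
Let $a<b$, and let $\mathcal I\subset(-\infty,a]$ and $\mathcal J\subset[b,\infty)$ be Borel sets. Then
\[
E_{\mathcal J}(H)E_{\mathcal I}(T)=\int_0^\infty e^{-\tau H}E_{\mathcal J}(H)\,S\,e^{\tau T}E_{\mathcal I}(T)\dd\tau,
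\]
and the integral converges in norm.
\end{lemma}

\begin{proof}
For $\tau>0$ the integrand is norm continuous, has norm at most $\|S\|e^{-(b-a)\tau}$, and is minus the derivative of $e^{-\tau H}E_{\mathcal J}(H)e^{\tau T}E_{\mathcal I}(T)$. This product tends strongly to the left-hand side as $\tau\to0$, and to zero as $\tau\to\infty$.
\end{proof}

Now let $S$ have rank one and let $\varphi$ be cyclic for $T$, hence also for $H$. Let $\mu$ and $\nu$ be the spectral measures of $\varphi$ for $T$ and $H$. The perturbation determinant $\Delta$ satisfies (see \cite[Chapter 11]{Simon})
\begin{equation}\label{Delta}
\Delta(z)=1+\alpha\int\frac{\mathrm d\mu(t)}{t-z},\qquad\frac1{\Delta(z)}=1-\alpha\int\frac{\mathrm d\nu(s)}{s-z}.
\end{equation}
If $T$ is compact, the nonzero eigenvalues of $T$ and $H$ are the poles and zeros of $\Delta$ in $\R\setminus\{0\}$, and they interlace strictly on each half-line. Write $\mu_t=\mu(\{t\})$ and $\nu_s=\nu(\{s\})$. Choose unit eigenvectors $e_t$ of $T$ and $\tilde e_s$ of $H$ with $\langle\varphi,e_t\rangle=\sqrt{\mu_t}$ and $\langle\varphi,\tilde e_s\rangle=\sqrt{\nu_s}$. Computing $\langle(H-T)e_t,\tilde e_s\rangle$ gives
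\begin{equation}\label{overlap}
\langle e_t,\tilde e_s\rangle=\frac{\alpha\sqrt{\mu_t\nu_s}}{s-t}.
\end{equation}

\section{On $\Ker(D(\lambda)\pm I)$ and the spectral multiplicity}\label{mult}

The first lemma sharpens \cite[Lemma 3.1]{U} and extends it to unbounded $T$.

\begin{lemma}\label{pm1}
The quadratic form of $S$ is positive definite on $\Ker(D+I)$ and negative definite on $\Ker(D-I)$.
\end{lemma}

\begin{proof}
Let $x\in\Ran Q\cap\Ker P$ be a unit vector and put $u(\tau):=\langle e^{\tau T}x,e^{-\tau H}x\rangle$. Then $u(0)=1$, $|u(\tau)|\le\|e^{\tau T}x\|$, and $u'(\tau)=-\langle Se^{\tau T}x,e^{-\tau H}x\rangle$ for $\tau>0$. Hence
\[
\langle Sx,x\rangle=\lim_{\tau\searrow0}\frac{1-\operatorname{Re}u(\tau)}\tau\ge\lim_{\tau\searrow0}\frac{1-\|e^{\tau T}x\|^2}{2\tau}=\big\||T|^{1/2}x\big\|^2>0,
\]
by monotone convergence. Interchanging $T$ and $H$ gives the second assertion.
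\end{proof}

The next proof uses a Lyapunov equation. This is how multiplicities of Hankel operators are bounded in \cite{MPT} and \cite{PT}.

\begin{proposition}\label{simple}
If $S$ has rank $N$, then the part of $|X|$ in $(\Ker X)^\perp$ has spectral multiplicity at most $N$.
\end{proposition}

\begin{proof}
Let $\mathfrak M$ consist of all $x\in\Ran Q\ominus\Ker X$ with $S|X|^jx=0$ for every $j\in\N_0$. Its orthogonal complement in $\Ran Q\ominus\Ker X$ is generated under $|X|$ by the projection of $\Ran S$. So it suffices to show that $\mathfrak M=\{0\}$.

Put $A:=H|_{\Ker P}$, $B:=-T|_{\Ran Q}$, and $Z:=(I-P)S|_{\Ran Q}$. Then $A,B\ge0$, the operator $B$ is injective, and $AX+XB=Z$ on the domain of $B$. On the external sum $\Ran Q\oplus\Ker P$ define
\[
\mathbf A:=\begin{pmatrix}B&0\\0&A\end{pmatrix},\qquad\mathbf X:=\begin{pmatrix}0&X^*\\X&0\end{pmatrix},\qquad\mathbf Z:=\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix}.
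\]
A subscript $n$ means multiplication by $E_{[0,n]}(\mathbf A)$ on both sides. Then $\mathbf A_n\mathbf X_n+\mathbf X_n\mathbf A_n=\mathbf Z_n$, and $\mathbf X_n\to\mathbf X$, $\mathbf Z_n\to\mathbf Z$ strongly.

Let $\psi$ be continuous with compact support in $(0,\infty)$. For a vector $h$ put
\[
h_n(\tau):=e^{-\tau\mathbf X_n}\psi(\mathbf X_n)h,\qquad h(\tau):=e^{-\tau\mathbf X}\psi(\mathbf X)h.
\]
Then $h_n(\tau)\to h(\tau)$, and these vectors decay exponentially in $\tau$, uniformly in $n$. The derivative of $\langle\mathbf A_nh_n(\tau),h_n(\tau)\rangle$ is $-\langle\mathbf Z_nh_n(\tau),h_n(\tau)\rangle$. Since $\mathbf A_\ell\le\mathbf A_n$ for $\ell\le n$, integrating and letting $n\to\infty$ gives
\begin{equation}\label{lyap}
\langle\mathbf A_\ell h(0),h(0)\rangle\le\int_0^\infty\langle\mathbf Zh(\tau),h(\tau)\rangle\dd\tau\qquad\text{for every }\ell.
\end{equation}

Let $X=V|X|$ be the polar decomposition, let $x\in\mathfrak M$, and take $h=(x,Vx)$. Then $h(\tau)=(x(\tau),Vx(\tau))$ with $x(\tau)=e^{-\tau|X|}\psi(|X|)x\in\mathfrak M$. As $Zx(\tau)=0$, the right-hand side of \eqref{lyap} vanishes. Injectivity of $B$ now gives $\psi(|X|)x=0$. Since $\psi$ was arbitrary and $x\perp\Ker X$, we obtain $x=0$.
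\end{proof}

\section{On the dimension of $\Ker D(\lambda)$}\label{kernel}

In this section $S$ has rank one and $\varphi$ is cyclic. Put
\begin{align*}
\fL&:=\Ran E_{(-\infty,0]}(T)\cap\Ran E_{(-\infty,0]}(H),\\
\fL_0&:=\Ran E_{(-\infty,0)}(T)\cap\Ran E_{(-\infty,0)}(H).
\end{align*}
Since both spectra are simple, $\fL_0$ has codimension at most two in $\fL$. By Lemma \ref{two}, $\Ker D$ is the orthogonal sum of $\fL_0$ for the pair $(T,H)$ and $\fL$ for the pair $(-T,-H)$.

Identify $\fH$ with $L^2(\mu)$, so that $\varphi=1$. Let $\Sigma:=\sigma(H)\cap(0,\infty)$. For $f$ supported on $(-\infty,0]$ put
\[
g_f(z):=\int\frac{f(t)}{z-t}\dd\mu(t),\qquad z\in\C\setminus(-\infty,0].
\]
Lemma \ref{syl} gives $E_{[b,\infty)}(H)f=\alpha\,g_f(H)E_{[b,\infty)}(H)\varphi$ for all $b>0$. Therefore
\begin{equation}\label{zeros}
f\in\fL\iff g_f=0\text{ on }\Sigma.
\end{equation}
This description also underlies \cite[Theorem 4.3]{U}, where it is derived from a formula of Liaw and Treil \cite{LT}. Note that $g_f\not\equiv0$ if $f\ne0$. Moreover, $g_f$ is of bounded type (a quotient of bounded holomorphic functions) in $\C\setminus(-\infty,0]$. Indeed, for $f\ge0$ it omits the negative half-line.

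\subsection{The general case}
The following proposition includes the endpoints of the essential spectrum, which are excluded in \cite[Theorem 4.3]{U}. Its proof adapts M.~Riesz's argument on bounded point evaluations from the theory of the moment problem, see \cite{Koosis}.

\begin{proposition}\label{dich}
If $0<\dim\Ker D<\infty$, then $\sess(T)\subset\{0\}$, and $T$ is either bounded or not semibounded.
\end{proposition}

\begin{proof}
Passing to $(-T,-H)$ if necessary, we may assume $0<\dim\fL<\infty$. Fix a real-valued $f\in\fL\setminus\{0\}$ and put $g:=g_f$. By \eqref{zeros} and the identity theorem, $\Sigma$ has no accumulation point in $(0,\infty)$. Hence $\sess(T)=\sess(H)$ does not meet $(0,\infty)$. If $T$ is bounded below, then $g$ is holomorphic at infinity, so $\Sigma$ is bounded and $T$ is bounded above.

Let $\mathcal R$ be the linear span of the functions $t\mapsto(t-s)^{-1}$, $s\in\Sigma$. It is dense in the orthogonal complement of $\fL$ in $L^2(\mu|_{(-\infty,0]})$, whose norm we use below. For $h\in\mathcal R$ and $z\notin\R$, the function $t\mapsto(h(t)-h(z))/(t-z)$ again belongs to $\mathcal R$. Integrating it against $f\,\mathrm d\mu$ gives
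\[
h(z)g(z)=\int\frac{h(t)f(t)}{z-t}\dd\mu(t),\qquad\text{so}\qquad|h(z)|\le\frac{\|h\|\,\|f\|}{|\operatorname{Im}z|\,|g(z)|}.
\]
Since $g$ is of bounded type in the upper and lower half-planes, $\log|g|$ is area integrable over bounded subsets of $\C$. Apply the sub-mean value inequality to $\log|h|$ on discs that avoid $\overline\Sigma$. This yields
\begin{equation}\label{bpe}
\sup_\Omega|h|\le C_\Omega\|h\|,\qquad h\in\mathcal R,
\end{equation}
for every compact $\Omega\subset\C\setminus\overline\Sigma$. If $\Sigma$ is bounded, the maximum principle outside a large circle extends \eqref{bpe} to $\Omega=(-\infty,-1]$.

Let $\Omega\subset(-\infty,0)$ satisfy \eqref{bpe}, and let $(h_j)\subset\mathcal R$ be an orthonormal basis of $\overline{\mathcal R}$. Then $\sum_j|h_j|^2\le C_\Omega^2$ on $\Omega$, and so
\[
\operatorname{rank}E_\Omega(T)=\operatorname{tr}E_\Omega(T)\le\dim\fL+C_\Omega^2\,\mu(\Omega)<\infty.
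\]
Thus $\sess(T)$ does not meet $(-\infty,0)$. If $T$ is bounded above, then $\Sigma$ is bounded, and the choice $\Omega=(-\infty,-1]$ shows that $T$ is bounded below.
\end{proof}

\subsection{The case when $T$ is compact}
The definition of $\kappa_\pm$ is modelled on the criterion of Borichev and Sodin \cite{BS} for density of polynomials on discrete sets. Step 3 below is a finite dimensional form of de Branges' extreme point method \cite{dB}.

\begin{proposition}\label{formula}
Let $T$ be compact. If $T$ is trace class with infinitely many eigenvalues of each sign, then $\dim\Ker D=\kappa_++\kappa_-$. Otherwise $\Ker D$ is trivial or infinite dimensional.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove $\dim\fL_0=\dim\fL=\kappa_-$ in the first case and $\dim\fL\in\{0,\infty\}$ in the second. Represent $f$ by the sequence $\rho_t:=f(t)\mu_t$, indexed by the eigenvalues $t\le0$ of $T$. Then
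\[
\|f\|^2=\sum_t\frac{|\rho_t|^2}{\mu_t},\qquad\sum_t|\rho_t|<\infty,\qquad g_\rho(z):=g_f(z)=\sum_t\frac{\rho_t}{z-t}.
\]
Write $\Sigma=\{s_1>s_2>\dots\}$.

\emph{Step 1: in the first case, $\dim\fL_0\ge\kappa_-$.} Let $\Theta=\{t_1<t_2<\dots\}\subset\Theta_-$ be admissible. Let $\rho^{(n)}$ be the sequence of residues of
\[
z\prod_{j\le n}(z-s_j)\Big/\prod_{j\le n+2}(z-t_j).
\]
For $t\in\{t_1,\dots,t_{n+2}\}$, the residue $\rho^{(n)}_t$ is a partial product of $c_t(\Theta)$, and all omitted factors exceed $1$. By dominated convergence, $\rho^{(n)}\to c(\Theta)$ in $\fH$. By \eqref{overlap}, $\rho^{(n)}$ is orthogonal to $\tilde e_{s_1},\dots,\tilde e_{s_n}$ and to $\Ker H$. Hence $c(\Theta)\in\fL_0$, and its support is exactly $\Theta$.

If $t_0\in\Theta_-\setminus\Theta$, then $\Theta\cup\{t_0\}$ is admissible as well, because $(1-t_0/t)^{-1}$ is bounded on $\Theta$. This produces $1+\#(\Theta_-\setminus\Theta)$ linearly independent vectors in $\fL_0$.

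\emph{Step 2: if $\dim\fL=p\in\N$, then we are in the first case and $\kappa_-\ge p$.} By interlacing, at least one of $\Sigma$ and $\Theta_-$ is infinite. If only one were, \eqref{zeros} would give $\dim\fL\in\{0,\infty\}$. So both are infinite, and every nonzero $\rho\in\fL$ has infinite support. We can therefore delete $p-1$ points from $\Theta_-$, leaving a set $\Theta$, so that the elements of $\fL$ supported in $\Theta\cup\{0\}$ form a one-dimensional space. Let $\rho$ span it and put $g:=g_\rho$.

Each of the following would give a second, independent element of this space:
\begin{itemize}
\item if $\sum\rho_t=0$, the function $zg(z)$;
\item if $\rho_w=0$ for some $w\in\Theta$, the function $g(z)/(z-w)$;
\item if $g$ has a zero $w\notin\Theta\cup\Sigma\cup\{0\}$, or a multiple zero $w\in\Sigma$, again $g(z)/(z-w)$.
\end{itemize}
So none of them occurs. The Blaschke condition in $\C\setminus(-\infty,0]$ gives $\sum_{s\in\Sigma}\sqrt s<\infty$. It follows that
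\[
\Phi(\zeta):=\frac{\zeta\prod_{s\in\Sigma}(1-s\zeta)}{g(1/\zeta)}
\]
is entire, and that its zeros are simple and are exactly the points $1/t$, $t\in\Theta$.

For $\operatorname{Re}w>0$, the product $\prod(1-sw^2)$ is a Blaschke product times $\prod(1+\sqrt s\,w)^2$, and the latter has modulus at least $1$. Hence $\Phi(w^2)$ is of bounded type in the right half-plane and, being even, in the left one. By Kre\u{\i}n's theorem \cite[Lecture 16]{Levin}, an entire function of bounded type in two complementary half-planes is of exponential type. Thus $\Phi$ has order at most $1/2$. Hadamard's theorem gives $\sum_{t\in\Theta}|t|<\infty$ and $\Phi(\zeta)=\Phi(0)\prod_{t\in\Theta}(1-t\zeta)$. By interlacing, $T$ is trace class. Taking residues gives $\rho_t=c_t(\Theta)/\Phi(0)$ for $t\in\Theta$, so $\Theta$ is admissible.

\emph{Step 3: in the first case, $\dim\fL=\infty$ implies $\kappa_-=\infty$.} Fix a finite set $F\subset\Theta_-$. Choose a nonzero real $\rho'\in\fL$ that vanishes on $F\cup\{0\}$ and satisfies $\sum\rho'_t=0$. Let $j\ge1$ be minimal with $\sum t^j\rho'_t\ne0$, and let $\rho$ be the multiple of $(t^j\rho'_t)$ with $\sum\rho_t=1$. Since $g_\rho$ is a multiple of $z^jg_{\rho'}$, we have $\rho\in\fL$. Moreover, the sequence $(\rho_t/t)$ belongs to $\fH$.

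For real sequences $\gamma$ supported in the support of $\rho$, consider the $n+1$ constraints
\[
\sum_t\gamma_t=1,\qquad g_\gamma(s_1)=\dots=g_\gamma(s_n)=0,
\]
and the cost $\sum_t|t\gamma_t/\rho_t|$. The sequence $\rho$ satisfies the constraints. On any $n+1$ points they form a nonsingular system, as one sees by counting zeros of rational functions. Truncating $\rho$ and correcting it on $n+1$ fixed points, we get a finitely supported solution of cost at most $C_0:=1+\sum_{t\in\Theta_-}|t|$. Minimizing the cost on this finite support is a linear program, so there is a minimizer $\gamma^{(n)}$ with at most $n+1$ nonzero entries. If $\Theta^n$ is its support, then necessarily
\[
g_{\gamma^{(n)}}(z)=\prod_{i\le n}(z-s_i)\Big/\prod_{t\in\Theta^n}(z-t),\qquad\#\Theta^n=n+1,\qquad|\gamma_t^{(n)}|\le C_0\Big|\frac{\rho_t}t\Big|.
\]

Along a subsequence, the indicator functions of $\Theta^n$ converge pointwise to that of a set $\Theta\subset\Theta_-\setminus F$. Since the eigenvalues are summable, $\gamma^{(n)}_t$ tends to $c_t(\Theta)$ for $t\in\Theta$ and to $0$ otherwise. By dominated convergence, the limit $\gamma$ belongs to $\fH$, satisfies $\sum\gamma_t=1$, and has $g_\gamma=0$ on $\Sigma$. Hence $\Theta$ is infinite and admissible, and $\kappa_->\#F$.
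\end{proof}

\section{On non-invertibility of $D(\lambda)$}\label{invert}

We begin with a strengthening of \cite[Theorem 5.1]{U}.

\begin{lemma}\label{weyl}
If $S$ is compact and $T$ is not, then $0\in\sess(D)$.
\end{lemma}

\begin{proof}
For some $b>0$, one of $E_{(-\infty,-b]}(T)$ and $E_{[b,\infty)}(T)$ has infinite rank. By Lemma \ref{syl}, the operator $DE_{(-\infty,-b]}(T)=-(I-P)E_{(-\infty,-b]}(T)$ is compact. The same lemma for $(-T,-H)$ shows that $DE_{[b,\infty)}(T)=PE_{[b,\infty)}(T)$ is compact. So $D$ is compact on an infinite dimensional closed subspace.
\end{proof}

The rest of this section proves the following theorem.

\begin{theorem}\label{fredholm}
Let $S$ have rank one. Then $D$ is Fredholm if and only if $0$ is critical. In this case $\dim\Ker D=\dim\fN^\perp+|m|$, with $m$ as in \textup{(B)}.
\end{theorem}

The proof uses the fact that the inverse of a Cauchy matrix is again a Cauchy matrix. For infinite matrices this idea was developed by Belov, Mengestie, and Seip \cite{BMS}. Averaged conditions of Avdonin type on lacunary sequences, similar to (B), appear in \cite{BDHK}.

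By Lemma \ref{weyl} and since $\fN^\perp\subset\Ker D$, we may assume that $T$ is compact and $\varphi$ is cyclic. Interchanging $T$ and $H$ and rescaling, we may also assume $\alpha=1$ and $\Lambda\subset(-1,1)$; this does not affect (L) or (B). The symbols $\lesssim$ and $\asymp$ involve constants independent of the points considered. Put $\delta(r):=|\Delta(\mathrm ir)|$. Taking imaginary parts in \eqref{Delta}, we obtain
\begin{equation}\label{poisson}
\sum_t\frac{\mu_t}{t^2+r^2}\le\frac{\delta(r)}r,\qquad\sum_s\frac{\nu_s}{s^2+r^2}\le\frac1{r\delta(r)}.
\end{equation}
As $\Delta$ maps the upper half-plane into itself, the Schwarz--Pick lemma gives
\begin{equation}\label{pick}
\delta(r)/\delta(r')\le\max(r/r',r'/r).
\end{equation}

\subsection{Lacunarity}

\begin{lemma}\label{lac}
If $D$ is Fredholm, then \textup{(L)} holds.
\end{lemma}

\begin{proof}
There is $c>0$ such that $\|De_t\|\ge c$ and $\|D\tilde e_s\|\ge c$ for all but finitely many $t$ and $s$. For $t\neq0$, the vector $De_t$ equals $Pe_t$ or $-(I-P)e_t$, according to the sign of $t$. Its expansion involves only those $\tilde e_s$ with $st\le0$, and for them $(s-t)^2\ge s^2+t^2$. Hence \eqref{overlap} and \eqref{poisson} give the first of the estimates
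\[
c^2\le\frac{\mu_t}{|t|\,\delta(|t|)},\qquad c^2\le\frac{\nu_s\,\delta(|s|)}{|s|},
\]
and the second follows in the same way. By \eqref{overlap} we also have $\mu_t\nu_s\le(s-t)^2$. Multiplying the two estimates and using \eqref{pick}, we find $|s-t|\ge c^2\min(|s|,|t|)$. Since the eigenvalues interlace, (L) follows.
\end{proof}

From now on assume (L). For $\Lambda'\subset\Lambda$ put
\[
F_{\Lambda'}(z):=\prod_{x\in\Lambda'}\Big(1-\frac xz\Big),\qquad\Pi_{\Lambda'}(r):=\prod_{x\in\Lambda'}\max\Big(1,\frac{|x|}r\Big).
\]
Then
\begin{equation}\label{prod}
\begin{aligned}
|F_{\Lambda'}(z)|&\asymp\Pi_{\Lambda'}(|z|)&&\text{for }z\in(\mathrm i\R\setminus\{0\})\cup(\Lambda\setminus\Lambda'),\\
|zF'_{\Lambda'}(z)|&\asymp\Pi_{\Lambda'}(|z|)&&\text{for }z\in\Lambda'.
\end{aligned}
\end{equation}
Indeed, for $x\ne z$ the ratio of corresponding factors is $|1-\omega|$, where $\omega$ is $x/z$ or $z/x$ and $|\omega|\le1$. By (L), these ratios are bounded away from zero and $\sum|\omega|\lesssim1$.

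Let $\Theta_\pm$ and $\Sigma_\pm$ be the sets of positive and negative eigenvalues of $T$ and $H$. Both operators are trace class, so
\[
\Delta(z)=\frac{\det(I-H/z)}{\det(I-T/z)}=\frac{F_{\Sigma_+}(z)F_{\Sigma_-}(z)}{F_{\Theta_+}(z)F_{\Theta_-}(z)}.
\]
Taking residues in \eqref{Delta} and using \eqref{prod}, we get, for $s,t\ne0$,
\begin{equation}\label{masses}
\delta\asymp\frac{\Pi_{\Sigma_+}\Pi_{\Sigma_-}}{\Pi_{\Theta_+}\Pi_{\Theta_-}},\qquad\mu_t\asymp|t|\,\delta(|t|),\qquad\nu_s\asymp\frac{|s|}{\delta(|s|)}.
\end{equation}
By \eqref{poisson} and \eqref{masses}, $\mu(\{0\})\le|t|\delta(|t|)\asymp\mu_t\to0$ as $t\to0$. So $0$ is not an eigenvalue of $T$, and likewise not of $H$. Consequently, $X$ is the Cauchy matrix
\[
X=\Big(\frac{\sqrt{\nu_s\mu_t}}{s-t}\Big)_{s\in\Sigma_+,\ t\in\Theta_-}.
\]
If one of the index sets is finite, the other is infinite. Then $X$ is not Fredholm, and (B) fails because $\beta(r)\to\infty$ or $\beta(r)\to-\infty$ as $r\to0$. So assume that both index sets are infinite.

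\subsection{The balance condition}

\begin{lemma}\label{bal}
Let $\Sigma'\subset\Sigma_+$ and $\Theta'\subset\Theta_-$ have finite complements, and put $m:=\#(\Sigma_+\setminus\Sigma')-\#(\Theta_-\setminus\Theta')$. The submatrix $X'$ of $X$ with rows $\Sigma'$ and columns $\Theta'$ is invertible if and only if \textup{(B)} holds with this $m$.
\end{lemma}

\begin{proof}
Put $G:=F_{\Sigma'}/F_{\Theta'}$ and, for $0<r\le1$,
\[
w(r):=\exp\int_r^1\big(\beta(u)-2m\big)\frac{\mathrm du}u,\qquad U(r):=r\,w(r),\qquad V(r):=\frac r{w(r)}.
\]
Condition (B) says precisely that, for some $\varepsilon>0$,
\begin{equation}\label{UV}
\frac{U(r)}{U(R)},\ \frac{V(r)}{V(R)}\lesssim e^{-\varepsilon n(r,R)},\qquad0<r\le R\le1.
\end{equation}
We have $w=r^{2m}\Pi_{\Theta_+}\Pi_{\Sigma_+}/(\Pi_{\Theta_-}\Pi_{\Sigma_-})$. Thus \eqref{prod} and \eqref{masses} give
\begin{equation}\label{G}
|G(\mathrm ir)|^2\asymp\Big(\frac{\Pi_{\Sigma'}(r)}{\Pi_{\Theta'}(r)}\Big)^2\asymp w(r)\delta(r).
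\end{equation}
Define a matrix with positive entries by
\[
Y_{ts}:=\frac{|\Res_tG|\,|\Res_s(1/G)|}{\sqrt{\mu_t\nu_s}\,(s-t)},\qquad t\in\Theta',\ s\in\Sigma'.
\]
By \eqref{prod}, \eqref{masses}, and \eqref{G},
\begin{equation}\label{Y}
Y_{ts}^2\asymp\frac{s|t|}{(s+|t|)^2}\,\frac{w(|t|)}{w(s)}\asymp\begin{cases}U(|t|)/U(s)&\text{if }|t|\le s,\\V(s)/V(|t|)&\text{if }s\le|t|.\end{cases}
\end{equation}

\emph{Step 1: the inverse matrix.} Suppose that $X'$ is invertible. Let $M_1=\operatorname{diag}(s)$ and $a=(\sqrt{\nu_s})$ on $\ell^2(\Sigma')$, and let $M_0=\operatorname{diag}(t)$ and $b=(\sqrt{\mu_t})$ on $\ell^2(\Theta')$. Then $M_1X'-X'M_0=\langle\cdot,b\rangle a$. With $u:=X'^{-1}a$ and $v:=(X'^*)^{-1}b$ we obtain
\begin{gather*}
X'^{-1}M_1X'=M_0+\langle\cdot,b\rangle u,\qquad X'M_0X'^{-1}=M_1-\langle\cdot,v\rangle a,\\
X'^{-1}M_1-M_0X'^{-1}=\langle\cdot,v\rangle u.
\end{gather*}
Fredholm determinants are invariant under similarity. So the first two identities give
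\begin{equation}\label{Gu}
G(z)=1+\langle(M_0-z)^{-1}u,b\rangle,\qquad\frac1{G(z)}=1-\langle(M_1-z)^{-1}a,v\rangle.
\end{equation}
Taking residues and using the third identity, we find $|(X'^{-1})_{ts}|=Y_{ts}$.

\emph{Step 2: \textup{(B)} implies invertibility.} By \eqref{UV} and \eqref{Y}, the row and column sums of $Y$ are bounded by a fixed geometric series. Hence $Y$ is bounded, by Schur's test. Let $X'_n$ be the section of $X'$ given by the $n$ points of largest modulus in each of $\Sigma'$ and $\Theta'$. It is invertible by Cauchy's determinant formula, and Step 1 applies to it with the corresponding partial product $G_n$ in place of $G$.

At each retained $t$, all factors of $G/G_n$ exceed $1$. At each retained $s$, the same holds for $G_n/G$. So the entries of $X_n'^{-1}$ are dominated by those of $Y$, and $\|X_n'^{-1}\|\le\|Y\|$. For finitely supported $f$ and large $n$ this gives $\|X'f\|\ge\|X'_nf\|\ge\|f\|/\|Y\|$. The same bound holds for $X'^*$. Thus $X'$ is invertible.

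\emph{Step 3: invertibility implies \textup{(B)}.} Let $z=\mathrm ir$ and $z'=\mathrm ir'$ with $0<r,r'\le1$. By Step 1,
\[
X'^{-1}(M_1-z')^{-1}a=\big(M_0+\langle\cdot,b\rangle u-z'\big)^{-1}u=\frac{(M_0-z')^{-1}u}{G(z')}.
\]
Together with \eqref{Gu} and the resolvent identity, this gives
\[
\frac{G(z)}{G(z')}=1+(z-z')\big\langle X'^{-1}(M_1-z')^{-1}a,\ (M_0-\bar z)^{-1}b\big\rangle.
\]
Put $q:=\max(r/r',r'/r)$. From \eqref{poisson} and \eqref{pick} we get
\[
\Big|\frac{G(z)}{G(z')}\Big|^2\lesssim1+q\,\frac{\delta(r)}{\delta(r')}\le2q\,\frac{\delta(r)}{\delta(r')}.
\]
By \eqref{G}, $w(r)/w(r')\lesssim q$. In other words,
\begin{equation}\label{mono}
U(r)\lesssim U(R),\qquad V(r)\lesssim V(R),\qquad0<r\le R\le1.
\end{equation}

In particular, $\int_r^{2r}\beta(u)\,\mathrm du/u$ is bounded. By (L), the oscillation of $\beta$ on $[r,2r]$ is bounded too, so $\beta$ is bounded. Because of interlacing, each of $\Sigma'$ and $-\Theta'$ therefore has $n(r,R)/4+O(1)$ points in any interval $[r,R]$.

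Let $n(r,R)$ be large and let $s$ be the largest point of $\Sigma'$ in $[r,R]$. Then $[r,s]$ contains $n(r,R)/4+O(1)$ points of $-\Theta'$. By Step 1, $\sum_tY_{ts}^2\le\|X'^{-1}\|^2$. Hence \eqref{Y} and \eqref{mono} yield
\[
n(r,R)\,U(r)\lesssim\sum_{t\in\Theta',\ r\le|t|\le s}U(|t|)\lesssim U(s)\lesssim U(R).
\]
So there is $n_0$ such that $U(r)\le U(R)/2$ whenever $n(r,R)\ge n_0$. Cutting $[r,R]$ into such pieces, and using \eqref{mono} when $n(r,R)<n_0$, we obtain \eqref{UV} for $U$. The same argument with the sums $\sum_sY_{ts}^2$ gives \eqref{UV} for $V$.
\end{proof}

\subsection{Proof of Theorem \ref{fredholm}}
Let $D$ be Fredholm. Then (L) holds by Lemma \ref{lac}, and $X$ is Fredholm. Choose $\dim\Ker X$ coordinates that restrict to a coordinate system on $\Ker X$. Deleting the corresponding columns makes $X$ injective and preserves its range. Doing the same for the adjoint leaves an invertible submatrix. Lemma \ref{bal} now gives (B).

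Conversely, assume (L) and (B). If $m\ge0$, then deleting $m$ rows makes $X$ invertible. So $X$ is injective, with closed range of codimension $m$. If $m<0$, deleting $|m|$ columns shows that $X$ is surjective with $\dim\Ker X=|m|$. In both cases Lemma \ref{two} shows that $D$ is Fredholm and $\dim\Ker D=|m|$. \qed

\section{Proof of the main results}\label{proofs}

\subsection{The Hankel representations}
If $S$ has rank one, then $\dim\Ker(D(\lambda)^2-I)\le1$ by Lemma \ref{pm1}. By Lemma \ref{two}, $D(\lambda)$ therefore satisfies (C3), and it still does after part of its kernel has been removed.

\begin{proof}[Proof of Theorem \ref{main}]
(1) The representation \eqref{rep} implies $0\in\sess(D(\lambda))$. By Theorem \ref{fredholm}, it is impossible at a critical point. If $\lambda$ is not critical, then $0\in\sess(D(\lambda))$. If the kernel is infinite dimensional, Theorem \ref{MPT} gives \eqref{rep} with $k=0$. Otherwise we apply that theorem to the part of $D(\lambda)$ in $(\Ker D(\lambda))^\perp$ and take $k=\dim\Ker D(\lambda)$.

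(2) If $\dim\fN^\perp=\infty$, then $k=0$ serves for all $\lambda$. Let $\dim\fN^\perp<\infty$. Then $T|_\fN$ has the same essential spectrum as $T$, and it is bounded above or below exactly when $T$ is. Suppose that $\sess(T)\not\subset\{\lambda\}$, or that $T$ is semibounded and unbounded. Then $D(\lambda)|_\fN$ satisfies (C1) by Proposition \ref{dich} and (C2) by Lemma \ref{weyl}. So \eqref{rep} holds with $k=\dim\fN^\perp$.

It remains to consider a bounded $T$ with $\sess(T)=\{\lambda_0\}$, where $\lambda_0$ is not critical. For $\lambda\ne\lambda_0$ the operator $D(\lambda)$ has finite rank, so \eqref{rep} holds with every $k$. We choose the $k$ that part (1) provides for $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
By Theorems \ref{MPT} and \ref{fredholm}, the equivalence fails exactly when $\lambda$ is critical or $0<\dim\Ker D(\lambda)<\infty$. At a critical point, $T-\lambda$ is trace class by (L). It has infinitely many eigenvalues of each sign, since otherwise (B) would fail. If the kernel is nontrivial and finite dimensional, then $T-\lambda$ is compact by Proposition \ref{dich}. Proposition \ref{formula} now completes the proof.
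\end{proof}

\begin{remark}
If $0<\dim\fN^\perp<\infty$, then Question \ref{Q} has a positive answer exactly when $\Ker D(\lambda)$ is infinite dimensional. At an endpoint of the essential spectrum this is the completeness problem \eqref{zeros}. Outside the first case of Proposition \ref{formula} we give no explicit test for it. Theorem \ref{main} does not depend on this issue.
\end{remark}

\begin{proof}[Proof of Theorem \ref{compact}]
We use the correction of \cite[Lemma 6.2]{U}. Let $\mathfrak F$ be the sum of the spaces $\Ker(D(\lambda)\pm I)$, together with $\Ker D(\lambda)$ if the latter is finite dimensional. Let $(x_j)$ be an orthonormal basis of $\mathfrak F$ consisting of eigenvectors. Put $C_\lambda:=0$ on $\mathfrak F^\perp$ and $C_\lambda x_j:=\varepsilon_jx_j$. Here $|\varepsilon_j|\le a_j$, and the real numbers $\varepsilon_j$ are chosen so that the eigenvalues of $D(\lambda)-C_\lambda$ on $\mathfrak F$ are distinct and nonzero. Then $D(\lambda)-C_\lambda$ satisfies (C1) and (C3). It satisfies (C2) by Lemma \ref{weyl} and the compactness of $C_\lambda$.
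\end{proof}

\subsection{The inverse problem}
The operator $W$ below is the Gramian from linear systems theory, which is also the basic tool of \cite{MPT,PT}.

\begin{proof}[Proof of Theorem \ref{inverse}]
That (1) implies (2) follows from Lemmas \ref{two} and \ref{pm1} and Proposition \ref{simple}.

Assume (2). On $\Ker D$ take $T=S=0$. The rest of $D$ is an orthogonal sum of at most $N_+$ operators of the form $(-L)\oplus K$ and at most $N_-$ negatives of such operators. Here $0\le K\le I$ has simple spectrum (or acts on the zero space), $0$ and $1$ are not eigenvalues of $K$, and $L$ is either $K$ or $K\oplus1$. Interchanging $T$ and $T+S$ changes the signs of $S$ and $D(0)$. So it suffices to realize $D=(-L)\oplus K$ by a trace class $T$ and a positive $S$ of rank one.

Let $\fH_L$ and $\fH_K$ be the spaces of the two summands, and put $K':=(I-K^2)^{1/2}$. Define self-adjoint unitary operators by
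\[
J_0:=\begin{pmatrix}-K&K'\\K'&K\end{pmatrix},\qquad J_1:=\begin{pmatrix}K&K'\\K'&-K\end{pmatrix}.
\]
If $L=K\oplus1$, extend them by $J_0=-1$ and $J_1=1$ on the additional dimension. Then $D=(J_0-J_1)/2$.

Let $\chi$ be cyclic for $L$. Then $\varphi:=L^{1/2}\chi$ is cyclic as well. Put
\[
W:=\int_0^\infty\langle\cdot,e^{-\tau L}\varphi\rangle\,e^{-\tau L}\varphi\dd\tau\quad\text{on }\fH_L,\qquad W:=0\quad\text{on }\fH_K.
\]
Then $W\ge0$, $\operatorname{tr}W=\|\chi\|^2/2$, and $DW+WD=-\langle\cdot,\varphi\rangle\varphi$. Since $\varphi$ is cyclic, $\Ker W=\fH_K$. The trace class operators
\[
T_i:=J_iW+WJ_i,\qquad i=0,1,
\]
satisfy $T_1-T_0=-2(DW+WD)=2\langle\cdot,\varphi\rangle\varphi$. Moreover,
\[
J_iT_i=T_iJ_i=W+J_iWJ_i\ge0.
\]
The kernel of this operator is $\fH_K\cap J_i\fH_K$, which is trivial because $K'$ is injective. Hence $J_i=\operatorname{sign}T_i$ and $E_{(-\infty,0)}(T_i)=(I-J_i)/2$. With $T:=T_0$ and $S:=T_1-T_0$ we obtain $D(0)=(J_0-J_1)/2=D$.
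\end{proof}

\section{Some examples}\label{examples}

The first example shows that the exceptional point can occur, with a cyclic vector and a kernel of any finite dimension.

\begin{example}\label{ex1}
Let $m\in\N_0$ and
\[
\Delta(z):=\prod_{j\ge1}\frac{z-2\cdot4^{-j}}{z-4^{-j}}\ \prod_{j>m}\frac{z+4^{-j}}{z+2\cdot4^{-j}}.
\]
Then $\Delta(z)=\exp\int_E(u-z)^{-1}\mathrm du$ for a bounded union $E$ of disjoint intervals. So $\Delta$ maps the upper half-plane into itself and has the form \eqref{Delta}, with $\alpha=1$ and a finite positive measure $\mu$. Let $T$ be multiplication by the variable in $L^2(\mu)$, and let $\varphi=1$. Then $T$ is compact and
\[
\Lambda=\{2^{-i}:i\ge1\}\cup\{-2^{-i}:i>2m\}.
\]
Thus (L) holds, $\beta(r)=2m$ for small $r$, and $n(r,R)\le2\log_2(R/r)+2$. Hence $0$ is critical. By Theorem \ref{fredholm}, $D(0)$ is Fredholm with $\dim\Ker D(0)=m$. For $m=0$ it is invertible.
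\end{example}

The second example shows that Theorem \ref{main}\,(2) does not extend to all self-adjoint operators, even if countably many exceptions are allowed.

\begin{example}\label{ex2}
Let $T$ have the simple eigenvalues $\pm4^n$, $n\ge1$, and no other spectrum. Let $\alpha=1$ and $\mu_{\pm4^n}=4^{-n}$. Then $\|S\|=2/3$, and by \eqref{Delta} the eigenvalues of $H$ are points $s_{\pm n}\in(\pm4^n,\pm4^n+1)$. We claim that
\[
\dim\Ker D(\lambda)=2m-1\qquad\text{for }4^m+1<\lambda<4^{m+1},\ m\in\N.
\]

By \eqref{overlap}, the space $\Ran P\cap\Ran Q$ at the point $\lambda$ corresponds to the functions $g(z)=\sum_{t<\lambda}\rho_t/(z-t)$ with $\sum|\rho_t|^2/\mu_t<\infty$ that vanish at $s_n$ for all $n>m$. Put
\[
G(z):=\frac{\prod_{n>m}(1-z/s_n)}{\prod_{n\ge1}(1+z/4^n)\prod_{n\le m}(1-z/4^n)}.
\]
On the circles $|z|=2\cdot4^j$ we have $|G(z)|\asymp|z|^{-2m}$ and $g(z)=O(1/|z|)$. So the entire function $g/G$ is a polynomial $p$. If $p$ has degree $d$, the residue of $pG$ at $-4^n$ has modulus $\asymp4^{n(1+d-2m)}$ for large $n$. The summability condition therefore holds exactly when $d\le2m-2$. For such $p$, the function $pG$ tends to zero on the circles and so equals the sum of its principal parts. Thus $\dim(\Ran P\cap\Ran Q)=2m-1$.

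For $\Ker P\cap\Ker Q$, the analogous product has modulus $\asymp|z|^{2m}$ on the circles, and Liouville's theorem gives $g=0$. This proves the claim.

The kernel of $\Gamma_\lambda\oplus0_k$ has dimension $k$ or $\infty$. Hence, for each fixed $k$, the representation \eqref{rep} fails on a set of infinite Lebesgue measure.
\end{example}

\end{document}
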